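\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sign}{sign}

\title{Shake Slice Knots of Genus One and Unbounded Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K40 (Primary), 57K10, 57K18 (Secondary)}

\begin{document}

\begin{abstract}
The complexity of an $n$-shake-slice knot counts the cancelling pairs of intersections between a generating sphere in its $n$-trace and the cocore of the 2-handle. It is at least the 4-genus. We prove that for every framing with $|n|\ge2$ there is no bound in the other direction: both the smooth and the topological complexity are unbounded on smoothly $n$-shake-slice knots of 4-genus one. The smooth examples have Alexander polynomial one, so the two complexities also differ by arbitrarily large amounts. Our lower bounds come from cyclic covers of the trace branched along the sphere itself.
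\end{abstract}

\maketitle

\section{Introduction}

\begin{question}\label{q:main}
Does the 4-genus of a shake-slice knot control how complicated its sphere has to be?
\end{question}

Let $X_n(K)$ be the 4-ball with an $n$-framed 2-handle attached along a knot $K$, and let $C$ be the cocore of the handle. The knot is \emph{$n$-shake-slice} if a generator of $H_2(X_n(K))$ is represented by an embedded sphere $S$. Slice knots have this property, and Akbulut \cite{Akb77,Akb93} found non-slice examples for every $n\neq0$. Cochran and Ray \cite{CR} characterized shake-slice knots in terms of satellite operators.

A generating sphere transverse to $C$ meets it in $2c+1$ points for some $c\ge0$. The least possible $c$ is the \emph{complexity} of $K$. We write $c^\infty_n(K)$ or $c^{TOP}_n(K)$ according to whether $S$ is required to be smooth or only locally flat. This normalization is due to Stine \cite{Sti}, who modelled it on the complexity of h-cobordisms \cite{MS}. The number $2c+1$ is the shaking number of Feller, Miller, Nagel, Orson, Powell and Ray \cite{FMNOPR}. The complexity vanishes exactly for slice knots. Tubing away the cancelling intersections gives
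\begin{equation}\label{eq:genus}
g_4(K)\le c_n(K)
\end{equation}
in each category.

This inequality is the source of the known lower bounds. It was used in \cite{FMNOPR} to realize every value of $c_1^{TOP}$, and by Stine to show that both complexities are unbounded for each $n\ne0$. Recently Shen \cite{She} realized every value of $c_n^{TOP}$ for each $n\neq0$. In the exact computations of \cite{FMNOPR,She} the complexity equals the 4-genus, and we know of no earlier shake-slice knot for which \eqref{eq:genus} was shown to be strict. Stine also raised the problem of finding a smoothly shake-slice knot whose two complexities differ, and explained why the usual smooth concordance invariants are of little help with it.

We answer Question~\ref{q:main} negatively in both categories, and we solve Stine's problem with an unbounded gap.

\begin{theorem}\label{thm:smooth}
Let $|n|\ge2$, let $q$ be a prime dividing $n$, and let $p\ge1$. There is a smoothly $n$-shake-slice knot $K_{n,p}$ with Alexander polynomial one and unknotting number at most $28$ such that
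\[
g_4^{TOP}(K_{n,p})=c_n^{TOP}(K_{n,p})=0,\qquad g_4^\infty(K_{n,p})=1,\qquad c_n^\infty(K_{n,p})\ge p/q .
\]
\end{theorem}

Thus the generator of $H_2(X_n(K_{n,p}))$ is represented by a locally flat sphere which meets $C$ once, by a smooth torus which meets $C$ once, and by a smooth sphere. Yet every smooth sphere in this class meets $C$ more than $2p/q$ times.

\begin{theorem}\label{thm:top}
Let $|n|\ge2$ and $c\ge1$. There is a smoothly $n$-shake-slice knot $K$ with
\[
g_4^{TOP}(K)=g_4^\infty(K)=1,\qquad c^{TOP}_n(K)\ge c .
\]
\end{theorem}

To get past \eqref{eq:genus} we must use something which is lost when $S$ is tubed. We use the $q$-fold cover of $X_n(K)$ branched along $S$. It has second Betti number one, however large the complexity is. The cocore lifts to a surface of genus $c(q-1)$ in this cover, so we can estimate $c$ by studying the boundary of that surface in place of $K$. In the smooth category we do this with the $\tau$-invariant. In the topological category we use the cover to produce characters, in the manner of Casson and Gordon \cite{CG}, and then study twisted signatures.

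Covers of the complement of $S$ also appear in \cite{FMNOPR}, where they obstruct the existence of the sphere. We borrow from \cite{CHH,CP} the device of discarding all but one lift of a surgery curve by a definite cobordism. Our spheres come from dualizable patterns \cite{Bra,MP}, as in \cite{Sti}.

The method needs $n$ to be non-zero and to have a prime factor. For $n=\pm1$ we do not know whether the genus bounds the complexity, and we prove only the following. It settles Stine's problem for the two remaining non-zero framings.

\begin{proposition}\label{prop:one}
For $n=\pm1$ there is a smoothly $n$-shake-slice knot $K$ with $c_n^{TOP}(K)=0<c_n^\infty(K)$.
\end{proposition}

We say nothing about $n=0$, where it is an open problem whether the complexity can be positive at all \cite[Problem 1.57]{K3}.

\subsection{Organization}
In \S2 we give a construction of smoothly shake-slice knots of 4-genus at most one. In \S3 we set up the branched covers and derive a lower bound for the smooth complexity. Theorem~\ref{thm:smooth} is proved in \S4, Theorem~\ref{thm:top} in \S5, and Proposition~\ref{prop:one} in \S6. Mirroring a knot reverses the orientation of its trace and negates the framing, so it is enough to prove these results for $n>0$.

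\section{A Family of Dualizable Patterns}

\subsection{Commutators of Curves}
Let $A$ and $B$ be disjoint framed knots in an oriented 3-manifold, joined by an arc. Thicken them to annuli using their framings, pull one annulus along the arc, and plumb it to the other. The result is a punctured torus with cores $A$ and $B$. We write $[A,B]$ for its boundary, framed by the torus. We use three standard facts.
\begin{enumerate}[label=(C\arabic*),itemsep=1mm]
\item $[A,B]$ is freely homotopic to a commutator of $A$ and $B$. It is a band sum of two oppositely oriented parallel copies of $B$, along a band which follows $A$.
\item Suppose that $A$ bounds a disk which induces its framing and whose interior misses $B$ and the arc. Then $[A,B]$ bounds a disk inducing its framing, obtained by compressing the torus with two parallel copies of the disk for $A$. The same holds with $A$ and $B$ exchanged.
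\item Suppose that $A$ and $B$ are $0$-framed and bound disjoint disks in $S^3$ whose interiors miss the arc. Then $[A,B]$, together with a meridian of each of the two annuli, forms the Borromean rings.
\end{enumerate}
Recall also that $+1$-surgery on an unknot puts a left-handed full twist in the strands which pass through it. This lowers the framing of a knot by the square of its linking number with the unknot.

\subsection{The Construction}\label{ss:construction}
Let $k\cup a$ be the positive Hopf link. We give its exterior $E=T^2\times[0,1]$ coordinates $(x,s,t)\in\R/\Z\times\R/\Z\times[0,1]$, with $k$ on the side $\partial_0E=\{t=0\}$ and $a$ on the side $\partial_1E=\{t=1\}$. The $x$-circle $\mu$ is a meridian of $k$ and a longitude of $a$. The $s$-circle $\lambda$ is a longitude of $k$ and a meridian of $a$. Put
\[
\ell=\{x=\tfrac12,\ t=\tfrac12\}.
\]
Coordinate circles such as $\ell$ are framed by the tori $\{t=\mathrm{const}\}$.

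We allow a smoothly slice knot $R$ to be tied into $k$, inside a small ball near $s=t=0$. We keep the names $k$ and $E$, and on $\partial_0E$ the letter $\lambda$ then denotes the Seifert longitude. The knot $R$ is trivial except in \S5. We need three fillings:
\begin{itemize}[itemsep=1mm]
\item $V$ is $E$ with $\partial_0E$ filled along $\mu$. It is the solid torus exterior of $a$, and it contains $k$.
\item $V^*$ is $E$ with $\partial_1E$ filled along $\mu$.
\item $S^3_{(n)}$ is $V$ with $\partial_1E$ filled along $\lambda-n\mu$.
\end{itemize}
The last of these is a 3-sphere. In it, $k$ has knot type $R$, the curve $\lambda$ is the $n$-framing of $k$, and $lk(\ell,k)=n$.

\begin{definition}
Let $\beta\subset E\setminus\ell$ be a framed knot, joined to $\ell$ by an arc $\delta$. We call $\beta$ \emph{admissible} if it bounds disks $D\subset V$ and $D^*\subset V^*$ which induce its framing and whose interiors miss $\ell\cup\delta$, where $D$ meets $k$ in exactly two points, of opposite signs.

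Let $H$ be a regular neighborhood of $\beta\cup\delta\cup\ell$. Let $H_\beta$ and $H_\ell$ be obtained from $H$ by attaching a 3-dimensional 2-handle along the framing curve of $\beta$ and of $\ell$, respectively. A link $L\subset H$ is \emph{admissible} if its components bound disjoint oriented surfaces in $H$ and $L$ is an unlink in both $H_\beta$ and $H_\ell$.
\end{definition}

Given such data, we frame each component of $L$ by $+1$ relative to its surface. The disk $D$ embeds $H_\beta$ in $V$, so $L$ is an unlink in $V$, and surgery on $L$ gives back $V$ rel boundary. It turns $k$ into a pattern $Q\subset V$. Let $K_n(L)$ be the knot $Q\subset S^3_{(n)}$. Since $L$ is null-homologous in $E$, the curve $\lambda$ is still the $n$-framing of this knot.

\begin{proposition}\label{prop:construction}
For every $n\in\Z$, the knot $K_n(L)$ is smoothly $n$-shake-slice and has smooth 4-genus at most one.
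\end{proposition}

\begin{proof}
\emph{The genus.} Perform an oriented saddle move on $k$ along an arc in $D$ joining the two points of $k\cap D$. The resulting link $k'$ is disjoint from $H\cup D$. Since $L$ is an unlink in a neighborhood of $H\cup D$, surgery on $L$ does not change the link type of $k'$. So $K_n(L)$ and $R$ are each one saddle move from $k'$. This gives a genus one cobordism between them, and $R$ is slice.

\emph{The knot $K_0(L)$ is slice.} Identify $S^3_{(0)}$ with $\partial B^4$, and choose a slice disk $\Delta$ for $k$ which is a product in a collar $S^3\times[0,3]$. In $S^3_{(0)}$ the curve $\ell$ bounds a disk $D_\ell$ which misses $k$ and induces its framing: extend $\{x=\frac12,\,t\ge\frac12\}$ by a meridian disk of the outer filling. Place $H$ at depth $1$ in the collar, and attach the 2-handle of $H_\ell$ by running down to depth $2$ and then along $D_\ell$. This embeds $H_\ell$ in $B^4\setminus\Delta$. Spanning disks for the unlink $L\subset H_\ell$, together with $L\times[0,1]$, give disjoint disks $\mathcal D\subset B^4\setminus\Delta$ bounded by $L$.

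We claim that $\mathcal D$ is a standard system of disks in $B^4$. Forgetting $k$, we can use $D$ to shrink $\beta\cup\delta$ to a small neighborhood of a point of $\ell$. So $\ell$ also bounds a disk $D'_\ell\subset S^3$ whose interior misses $\beta\cup\delta$. Any two spanning disks for an unknot become isotopic rel boundary when they are pushed into the 4-ball. Hence $\mathcal D$ is isotopic to the system built in the same way from $D'_\ell$. For that choice $H_\ell$ is already embedded in $S^3$, so the disks are pushed in from $S^3$. This proves the claim.

Remove a neighborhood of $\mathcal D$ from $B^4$, and attach a $(-1)$-framed 2-handle along a meridian of each component of $L$. On the boundary this performs $+1$-surgery on $L$. By the claim, the new 2-handles cancel the 1-handles created by removing $\mathcal D$. So the result is $B^4$, and $\Delta$ is a slice disk for $K_0(L)$ in it.

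\emph{The sphere.} This step is the usual argument for dualizable patterns \cite{MP,Sti}. Write $\partial(S^1\times B^3)=V\cup V'$, where the solid torus $V'$ has meridian $\mu$. Let $N_n$ be obtained from $S^1\times B^3$ by attaching two 2-handles, one along $Q$ with framing $\lambda$ and one along the core of $V'$ with framing $\lambda-n\mu$. The second handle cancels the 1-handle, which shows that $N_n\cong X_n(K_n(L))$.

The disk $D^*$ shows that $L$ is an unlink in $V^*$, which is the exterior of $k$ in $V\cup V'$. Hence the pair $(V\cup V',Q)$ is diffeomorphic to $(V\cup V',k)$, and some non-separating sphere meets $Q$ once. So the first handle also cancels the 1-handle. This shows that $N_n\cong X_n(K^*)$ for a knot $K^*$ which does not depend on $n$; the framing is $n$ because the intersection form is $\langle n\rangle$.

For $n=0$ we find $X_0(K^*)\cong X_0(K_0(L))$. A knot is smoothly slice if and only if its $0$-trace embeds smoothly in $S^4$ (see \cite{MP}), so $K^*$ is slice. Therefore $X_n(K^*)\cong X_n(K_n(L))$ contains a smooth generating sphere for every $n$.
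\end{proof}

\section{Branched Covers and Complexity Bounds}

\subsection{Branching along the Sphere}\label{ss:cover}
Let $n=qm>0$ with $q$ prime, and let $K$ be an $n$-shake-slice knot in either category. Write $X=X_n(K)$ and $Y=\partial X$. Let $\gamma=\partial C\subset Y$, framed by parallel copies of $C$. Let $S$ be a generating sphere with $|S\cap C|=2c+1$ and $S\cdot C=1$, and let $Z=X\setminus\nu S$. In the locally flat case we use normal bundles and transversality from \cite{FQ}.

The inclusion $\nu S\to X$ is an isomorphism on homology, so $Z$ is a homology cobordism from the lens space $\partial\nu S$ to $Y$. The group $H_1(Z)\cong\Z/n$ is generated by a meridian of $S$, which is homologous to $\gamma$. Let $\wt Z$ and $\wt Y$ be the $q$-fold cyclic covers, and let $\wt X\supset\wt Z$ be the cover of $X$ branched along $S$. Let $\wt S$, $\wt C$ and $\wt\gamma$ be the preimages of $S$, $C$ and $\gamma$.

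\begin{lemma}\label{lem:cover}
The manifold $\wt Z$ is a rational homology cobordism. So $\wt X$ has the rational homology of $S^2$, generated by the sphere $\wt S$, and $\wt S\cdot\wt S=m$. The curve $\wt\gamma$ is connected. The surface $\wt C$ is connected of genus $c(q-1)$, and it meets $\wt S$ in $2c+1$ points with algebraic sum one.
\end{lemma}

\begin{proof}
The module $\F_q[\Z/q]$ has a filtration with $q$ quotients, each equal to $\F_q$. Hence any $q$-fold cyclic cover of a pair of finite complexes satisfies
\begin{equation}\label{eq:modq}
\dim H_i(\wt A,\wt B;\F_q)\le q\dim H_i(A,B;\F_q).
\end{equation}
Applying this to $(Z,\partial\nu S)$ gives the first statement. Branching along $S$ divides its Euler number by $q$. The curve $\wt\gamma$ is connected because $\gamma$ generates $H_1(Z)$. Finally, $\wt C\to C$ is totally branched over $2c+1$ points, so $\chi(\wt C)=q-(q-1)(2c+1)=1-2c(q-1)$.
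\end{proof}

\subsection{A Bound from the $\tau$-Invariant}
We use the following theorem of Ozsv\'ath and Szab\'o \cite[Theorem 1.1]{OS}. Let $W$ be a smooth compact oriented 4-manifold with $\partial W=S^3$ and $b_1(W)=b_2^+(W)=0$. If a knot $J\subset S^3$ bounds a smooth connected oriented surface $\Sigma\subset W$, then
\begin{equation}\label{eq:OS}
2\tau(J)+\big|[\Sigma]\big|+[\Sigma]\cdot[\Sigma]\le2g(\Sigma).
\end{equation}
Here $|[\Sigma]|$ is the sum of the absolute values of the coordinates of $[\Sigma]$ in a basis which diagonalizes the intersection form.

\begin{proposition}\label{prop:tau}
Let $K$ be smoothly $n$-shake-slice, with $n=qm$ as above. Suppose that $\wt Y$ is obtained by surgery on a framed link in $S^3$ with positive definite linking matrix. Suppose also that the framed curve $\wt\gamma$ is the image of a $0$-framed knot $K'$ in the complement of this link. Then
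\[
\tau(K')\le q\,c_n^\infty(K).
\]
\end{proposition}

\begin{proof}
Let $S$ be a smooth sphere realizing $c=c_n^\infty(K)$. Let $T$ be the trace of the surgery, a positive definite cobordism from $S^3$ to $\wt Y$, and put $W_1=\wt X\cup_{\wt Y}(-T)$. Then $\partial W_1=S^3$. By Lemma~\ref{lem:cover} we have $b_1(W_1)=0$ and $b_2^+(W_1)=1$.

Extend $\wt C$ by the product annulus in $T$ to a surface with boundary $K'$, and let $f\in H_2(W_1)$ be its class. A parallel copy of $C$ gives a disjoint parallel copy of this surface, whose boundary is the $0$-framed longitude of $K'$. Thus $f\cdot f=0$ and $f\cdot\wt S=1$. Add $c$ tubes along arcs in $\wt S$ to remove the cancelling intersections. We obtain a surface in the class $f$, of genus $c(q-1)+c=qc$, which meets $\wt S$ once.

Blow up $m-1$ points of $\wt S$ away from this surface, so that $\wt S$ becomes a sphere $S'$ of square $+1$. Replace a neighborhood of $S'$ by a 4-ball, and call the result $W$. It has $b_1=b_2^+=0$. Our surface met the neighborhood in a normal disk, whose boundary is an unknot, so we can cap it off in the new ball. This gives a surface $\Sigma\subset W$ of genus $qc$ with boundary $K'$. Its class is the orthogonal projection $f-[S']$, which has square $-1$. Hence $|[\Sigma]|=1$, and \eqref{eq:OS} gives $\tau(K')\le qc$.
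\end{proof}

\section{The Examples; Proof of Theorem~\ref{thm:smooth}}

Throughout this section $R$ is the unknot.

\subsection{The Curve $\beta$}\label{ss:beta}
Let $\alpha_1=\{s=0,\,t=\frac14\}$ and $\alpha_2=\{s=0,\,t=\frac34\}$. The curve $\alpha_1$ bounds a disk in $V$ which descends from it in the $t$ direction and meets $k$ once. The curve $\alpha_2$ bounds a disk in $V^*$ which rises from it.

Let $u\cup\xi$ be the untwisted Bing double of $\alpha_2$, in a thin neighborhood of $\alpha_2$. Inside this neighborhood, $u$ bounds a long thin disk $\Delta_u$ centered at $x=0$, which we use to frame $u$. The curve $\xi$ bounds a short disk $\Delta_\xi$ near $x=\frac12$, which meets the two ends of $u$ in two points of opposite signs. Join $\alpha_1$ to $u$ from below by a vertical arc at $x=0$, and put
\[
\beta_0=[\alpha_1,u].
\]
By (C1), $\beta_0$ consists of two oppositely oriented copies of $u$ joined by a band. The band descends at $x=0$, follows $\alpha_1$ in the direction of increasing $x$, and climbs back at $x=1$. Let $\delta$ leave the descending part of the band at $t=\frac35$, run in the direction of decreasing $x$, and end on $\ell$ at $x=-\frac12$. We keep $\delta$ in the region $\frac12\le t\le\frac35$ and near $s=0$.

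By (C2), $\beta_0$ bounds three disks whose interiors miss $\ell\cup\delta$:
\begin{enumerate}[label=(\alph*),itemsep=1mm]
\item A disk in $E$, obtained by compressing along $\Delta_u$.
\item A disk in $V$, obtained by compressing along $\alpha_1$. It misses $\xi$, and it meets $k$ in two points of opposite signs.
\item A disk in $V^*$ which misses $\xi$. Indeed, the Bing double $u\cup\xi$ is an unlink in a neighborhood of the rising disk for $\alpha_2$. So $u$ bounds a disk there which misses $\xi$ and the vertical arc, and we compress along it.
\end{enumerate}
Let $\beta$ be the framed knot obtained from $\beta_0$ by a left-handed full twist along $\Delta_\xi$. The twist is supported in the interior of $E$, away from $\ell\cup\delta$. It carries the disks (b) and (c) to disks bounded by $\beta$. Thus $\beta$ is admissible.

\subsection{The Knots $K_{n,p}$}
Let $w$ be the $(p,1)$-cable of $\ell$, in a thin neighborhood of $\ell$. It bounds a disk in $H_\ell$, made of $p$ parallel copies of the core of the 2-handle joined by bands. Frame $w$ by this disk, and extend $\delta$ to the outermost strand of $w$ without meeting the interior of the disk. Put
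\[
\eta=[\beta,w]\subset H.
\]
By (C2), $\eta$ is an unknot in both $H_\beta$ and $H_\ell$.

We infect along $\eta$ by the right-handed trefoil $J$, and we describe the infection as a surgery. Identify $\nu\eta$ with the exterior of an unknot, so that the longitude of $\eta$ is a meridian of that unknot. Let $\zeta\subset\nu\eta$ be a crossing circle, null-homologous in $\nu\eta$, on which $+1$-surgery turns the unknot into $J$. This surgery replaces $\nu\eta$ by the exterior of $J$. The curve $\zeta$ is unknotted wherever $\eta$ is, so it is admissible. Define
\[
K_{n,p}=K_n(\zeta).
\]

\begin{lemma}\label{lem:easy}
The knot $K_{n,p}$ is smoothly $n$-shake-slice. It has Alexander polynomial one, smooth 4-genus at most one, and unknotting number at most $28$.
\end{lemma}

\begin{proof}
Shake-sliceness and the genus bound follow from Proposition~\ref{prop:construction}. The knot is obtained from the unknot $k$ by infection along the unknotted curve $\eta$, and $lk(\eta,k)=0$. So its Alexander polynomial is one by the satellite formula. The curve $\eta$ bounds a disk in $V$ containing two copies of $D$, and $\zeta$ bounds a disk containing two copies of that disk. Hence $K_{n,p}$ differs from the unknot by a full twist on eight strands. Such a twist is undone by $\binom82=28$ crossing changes.
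\end{proof}

\subsection{The Cover}
Let $n=qm$ with $q$ prime and $m\ge1$. The manifold $Y=S^3_n(K_{n,p})$ is obtained from $E$ by filling $\partial_0E$ along $\lambda$, filling $\partial_1E$ along $\lambda-n\mu$, and performing $+1$-surgery on $\zeta$. The curve $\gamma$ is the core of the first filling, and its framing curve is $\mu$.

Over $E$, the cover $\wt Y\to Y$ restricts to the cover $\wt E$ in which $x$ ranges over $\R/q\Z$. Write $\wt\mu$ and $\wt\lambda$ for the coordinate circles of $\wt E$. The handlebody $H$ has $q$ disjoint lifts, each containing one lift $\zeta_j$ of $\zeta$. So $\wt Y$ is obtained from $\wt E$ by filling along $\wt\lambda$ and along $\wt\lambda-m\wt\mu$, and performing $+1$-surgery on $\zeta_0,\dots,\zeta_{q-1}$.

Let $S^3_*$ be obtained from $\wt E$ by filling $\partial_0\wt E$ along $\wt\lambda$ and $\partial_1\wt E$ along $\wt\mu$. This is a 3-sphere. The cores of the two fillings are $\wt\gamma$ and another unknot $\rho$, and the framing $\wt\mu$ of $\wt\gamma$ is its $0$-framing. On $\partial_1E$ the pair $(\lambda,\mu)$ is a standard meridian and longitude for $a$. Hence $(-\wt\mu,\wt\lambda)$ is a standard meridian and longitude for $\rho$, and $\wt\lambda-m\wt\mu$ is the slope $+m$. We conclude that
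\begin{equation}\label{eq:surgery}
\wt Y\text{ is surgery on }\rho\cup\zeta_0\cup\dots\cup\zeta_{q-1}\subset S^3_*\text{ with linking matrix }\operatorname{diag}(m,1,\dots,1).
\end{equation}
The off-diagonal entries vanish because each $\zeta_j$ bounds a surface in its own lift of $H$. For the same reason the $\zeta_j$ have linking number zero with $\wt\gamma$.

Let $\wt H$ be the lift of $H$ in which the band of $\beta$ descends at $x=0$ and climbs at $x=1$. Denote the lifts of our curves to $\wt H$ by $\wt\beta$, $\wt\delta$, $\wt\ell$, $\wt w$, $\wt\eta$ and $\zeta_0$. Note that $\wt\ell$ lies at $x=-\frac12$.

\begin{lemma}\label{lem:beta}
The framing $\kappa$ of the knot $\wt\beta\subset S^3_*$ satisfies $\kappa<2\tau(\wt\beta)$.
\end{lemma}

\begin{proof}
The Bing double $u\cup\xi$ lifts to a closed chain of $2q$ circles. Let $u_j$ be the lift of $u$ centered at $x=j$, and let $\Delta_j$ be the lift of $\Delta_\xi$ near $x=j+\frac12$. With suitable orientations, $\Delta_j$ meets $u_j$ once positively and $u_{j+1}$ once negatively.

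The knot $\wt\beta$ is obtained from a lift $\wt\beta_0$ of $\beta_0$ by left-handed twists along all the $\Delta_j$. The disk (a) lifts, so $\wt\beta_0$ is a $0$-framed unknot. It is a band sum of $u_0$ with the reverse of $u_1$. It therefore meets $\Delta_0$ twice positively, and it meets $\Delta_{-1}$ and $\Delta_1$ once negatively.

A full twist on one strand does not change the knot type. A full twist on two strands is a crossing change, which changes $\tau$ by at most one. For $q\ge3$ we get $\kappa=-(4+1+1)=-6$ and $\tau(\wt\beta)\ge-1$. For $q=2$ the disks $\Delta_{-1}$ and $\Delta_1$ coincide, and we get $\kappa=-(4+4)=-8$ and $\tau(\wt\beta)\ge-2$.
\end{proof}

We need two known computations of $\tau$. For knots $J_1,J_2$ and integers $\kappa_1,\kappa_2$, let $D_{J_1,\kappa_1}(J_2,\kappa_2)$ be the knot obtained from one component of the Borromean rings by $\kappa_i$-twisted infection by $J_i$ along the other two. Levine \cite[Theorem 1.1]{Lev} proved that this knot has $\tau=1$ when $\kappa_i<2\tau(J_i)$ for both $i$. Hedden \cite{Hed} proved that the $(p,1)$-cable of any knot $K$ has $\tau\ge p\,\tau(K)$.

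\begin{lemma}\label{lem:cable}
Surgery on $\zeta_0$ turns $S^3_*$ into a 3-sphere, and it turns $\wt\gamma$ into a knot $K'$ with $\tau(K')\ge p$.
\end{lemma}

\begin{proof}
In $S^3_*$ the curve $\wt\ell$ bounds a disk inducing its framing, obtained by extending $\{x=-\frac12,\,t\le\frac12\}$ by a meridian disk of the inner filling. The part of $\wt\beta$ with $t\le\frac12$ lies near $0\le x\le1$. Since $q\ge2$, it misses this disk. So the interior of the disk misses $\wt\beta\cup\wt\delta$. In particular $\wt\eta$ and $\zeta_0$ are unknotted, which gives the first statement.

The curve $\wt\gamma$ bounds a disk obtained by extending $\{s=\frac12\}$ across the two fillings. This disk meets $\wt\ell$ once. It misses $\wt\beta\cup\wt\delta$, which lies near $s=0$. The two disks meet in a single clasp arc, so the complement of a regular neighborhood of their union is a ball. We may therefore shrink $\wt\beta\cup\wt\delta$, without crossing $\wt\gamma$, into a small ball around a point of $\wt w$. After this isotopy $\wt\eta$ lies in a tubular neighborhood $\nu\wt w$ which is disjoint from $\wt\gamma$.

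The curve $\wt w$ is a $0$-framed unknot. Let $\mu_w$ be the core of the solid torus $S^3_*\setminus\nu\wt w$. By (C3), the link $\wt\eta\cup\mu_w$ is obtained from the Borromean rings by $\kappa$-twisted infection by $\wt\beta$ along the third component. Surgery on $\zeta_0$ is untwisted infection by $J$ along $\wt\eta$. So it turns $\mu_w$ into $D_{\wt\beta,\kappa}(J,0)$, up to reversals of orientation, which do not affect $\tau$. By Lemma~\ref{lem:beta} and Levine's theorem, this knot has $\tau=1$.

Now $\wt w$ is the $(p,1)$-cable of the unknot $\wt\ell$, and $\wt\gamma$ is a meridian of $\wt\ell$. Hence $\wt w\cup\wt\gamma$ is the positive torus link $T_{2,2p}$, whose components can be exchanged by an isotopy. It follows that $\wt\gamma$ is the $(p,1)$-cable of $\mu_w$. The surgery preserves the $0$-framing of $\mu_w$, because $lk(\zeta_0,\mu_w)=0$. So $K'$ is the $(p,1)$-cable of a knot with $\tau=1$, and Hedden's inequality finishes the proof.
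\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Perform the surgery on $\zeta_0$ in \eqref{eq:surgery} first. This presents $\wt Y$ as surgery on the remaining components, with positive definite linking matrix, and it presents $\wt\gamma$ as the $0$-framed knot $K'$. Proposition~\ref{prop:tau} and Lemma~\ref{lem:cable} give
\[
q\,c_n^\infty(K_{n,p})\ge\tau(K')\ge p.
\]
In particular $K_{n,p}$ is not smoothly slice, so by Lemma~\ref{lem:easy} its smooth 4-genus is exactly one. It is topologically slice because its Alexander polynomial is one \cite{FQ}. The other assertions are in Lemma~\ref{lem:easy}.
\end{proof}

\section{Topological Complexity; Proof of Theorem~\ref{thm:top}}

\subsection{The Examples}
Fix $n=qm$ with $q$ prime and $m\geq1$. Let $R$ be the pretzel knot $P(2n+1,-2n-1,1)$. It is a two-bridge ribbon knot with Alexander polynomial $((n+1)t-n)(nt-(n+1))$. The first homology of its $q$-fold branched cover $\Sigma_q(R)$ therefore has order $((n+1)^q-n^q)^2$. This number is greater than one and is congruent to $1$ modulo $n$. Choose a prime $r$ dividing it, so that $r\nmid n$.

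Let $\alpha_2$ be as in \S\ref{ss:beta}, and let $\alpha_1$ be a small meridian of $k$. Join them by an arc near $s=0$ which misses $\ell$ and approaches $\alpha_2$ from below. Since $R$ is two-bridge, we can choose the arc so that the two meridians $\alpha_1$ and $\alpha_2$ generate the knot group. In this section we put
\[
\beta=[\alpha_1,\alpha_2].
\]
Compressing along $\alpha_1$ and along $\alpha_2$ gives the disks $D$ and $D^*$. So $\beta$ is admissible, for any arc $\delta$ which misses their interiors. By (C1), $\beta$ normally generates the commutator subgroup of the knot group. Hence its lifts generate $H_1(\Sigma_q(R))$.

Write $H=P\times[0,N]$, where $P$ is a pair of pants having the framed curves $\beta$ and $\ell$ as two of its boundary components. Let $\eta_1$ be a copy of $[\beta,\ell]$ in the first layer $P\times[0,1]$, and let $\eta_i$ be its translate in $P\times[i-1,i]$. The $\eta_i$ bound disjoint punctured tori. If we fill in either $\beta$ or $\ell$, then by (C2) each $\eta_i$ bounds a disk in its own layer. So $L_N=\eta_1\cup\dots\cup\eta_N$ is admissible. We will show that the topological complexity of $K_n(L_N)$ tends to infinity with $N$.

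\subsection{A Twisted Intersection Form}
Let $U_N$ be obtained from $H\times[0,1]$ by attaching 2-handles along the framed link $L_N$. The ordinary intersection form of $U_N$ is positive definite. The next lemma shows that the twisted forms are far from definite. It is a relative of the linear growth of signatures under powers of a braid \cite{GG}.

\begin{lemma}\label{lem:form}
Let $\phi\colon H_1(P)\to U(1)$ be non-trivial on all three boundary components of $P$. Then the intersection form on $H_2(U_N;\C_\phi)$ has a negative definite subspace whose dimension tends to infinity with $N$.
\end{lemma}

\begin{proof}
We use $\C_\phi$ coefficients throughout. The boundary of $P$ is acyclic, so $H_1(P)$ is one-dimensional and its intersection form is non-degenerate. Also $H_2(P)=0$.

The holonomy around $\eta_1$ is trivial. Choose a flat section over it and translate the section to the other $\eta_i$. This makes each $\eta_i$ a twisted cycle, and all of them represent the same class in $H_1(H)=H_1(P)$. The class of a commutator of $\beta$ and $\ell$ is a unit multiple of $(1-\phi(\ell))\beta+(\phi(\beta)-1)\ell$, which is non-zero. So this class is represented by a cycle $h$ in $P$ with $h\cdot h\ne0$.

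In the $i$th layer choose 2-chains $a_i^\pm$, translates of $a_1^\pm$, with
\[
\partial a_i^-=\eta_i-h\times\{i-1\},\qquad\partial a_i^+=h\times\{i\}-\eta_i .
\]
Let $\eta_i'$ be the push-off of $\eta_i$ along its surgery framing. The numbers $e^\pm=a_i^\pm\cdot\eta_i'$ do not depend on $i$. The chain $a_i^-+a_i^+$ differs from $\pm h\times[i-1,i]$ by a boundary, so
\[
e^++e^-=\pm\,h\cdot h\ne0 .
\]

For $1\le i<N$, the cycle $\eta_i-\eta_{i+1}$ bounds the chain $-(a_i^++a_{i+1}^-)$. Together with the cores of the 2-handles this defines a class $y_i\in H_2(U_N)$. Up to an overall sign,
\[
y_i\cdot y_j=-(a_i^++a_{i+1}^-)\cdot(\eta_j'-\eta_{j+1}').
\]
So this Hermitian matrix is tridiagonal, with entries
\[
y_i\cdot y_i=e^--e^+,\qquad y_i\cdot y_{i+1}=-e^-,\qquad y_{i+1}\cdot y_i=e^+ .
\]
Put $e=e^+$. Hermitian symmetry gives $\bar e=-e^-$. Hence the diagonal entry is $-2\operatorname{Re}e$, and $e-\bar e=e^++e^-\neq0$. The eigenvalues of the matrix are
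\[
-2\operatorname{Re}e+2|e|\cos(j\pi/N),\qquad1\le j<N.
\]
Since $|\operatorname{Re}e|<|e|$, the number of eigenvalues of each sign grows linearly with $N$.
\end{proof}

\subsection{The Lower Bound}
For a closed oriented 3-manifold $M$ and a character $\phi\colon H_1(M)\to U(1)$, let $\rho(M,\phi)$ be the invariant of Atiyah, Patodi and Singer \cite{APS}. We use two of its standard properties. First, if $\phi$ is defined on a compact oriented 4-manifold $W$, then
\begin{equation}\label{eq:APS}
\rho(\partial W,\phi)=\sign_\phi(W)-\sign(W).
\end{equation}
This holds for topological $W$ as well, because smooth and topological oriented bordism agree in dimension three and agree rationally in dimension four. Second, for fixed $M$ the function $\rho(M,\cdot)$ is bounded. Indeed, the space of characters is compact, and eta invariants are locally bounded in smooth families.

\begin{proof}[Proof of Theorem~\ref{thm:top}]
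By Proposition~\ref{prop:construction}, each $K=K_n(L_N)$ is smoothly $n$-shake-slice with smooth 4-genus at most one. Suppose that $c_n^{TOP}(K)=c$, and let $S$ be a locally flat sphere realizing this value. We will bound $N$ in terms of $n$, $q$ and $c$. It follows that $c_n^{TOP}(K_n(L_N))\to\infty$. For large $N$ the knot is then not topologically slice, so both of its 4-genera equal one. We use the notation of \S\ref{ss:cover}.

\emph{Step 1: a character.} The handlebody $H$ lifts to the $q$-fold cover of the exterior of $R$, since $\beta$ and $\ell$ have linking numbers $0$ and $n$ with $k$. The $qN$ lifts of the $\eta_i$ bound disjoint surfaces and have framing $+1$, so surgery on them does not change first homology. Hence
\[
H_1(\wt Y)\cong H_1(\Sigma_q(R))\oplus\Z/m ,
\]
and the first summand is generated by the lifts of $\beta$.

By Lemma~\ref{lem:cover}, removing a neighborhood of an arc from $\wt Z$ gives a rational homology ball. Its boundary is the connected sum of $\wt Y$ and a lens space whose first homology has order $m$. For any rational homology ball, the kernel of the map induced by the inclusion of the boundary on $H_1$ has order $|H_1(\partial)|^{1/2}$. Since $r\nmid m$, the $r$-primary part of $H_1(\Sigma_q(R))$ does not map to zero in $H_1(\wt Z)$. So there are a character $\chi\colon H_1(\wt Z)\to U(1)$ of $r$-power order and a lift $\wt\beta$ of $\beta$ with $\chi(\wt\beta)\ne1$.

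After shrinking the 2-handle, we may assume that $S$ meets it in $2c+1$ parallel copies of the core. Then $F=S\cap B^4$ is a connected planar surface. Its boundary consists of $n$-framed parallel copies of $K$, of which $c+1$ are oriented like $K$. Let $A=B^4\setminus\nu F\subset Z$, and let $\wt A\subset\wt Z$ be its preimage. Linking number with $F$, divided by $q$, defines $\psi\colon H_1(\wt A)\to\Z$. Fix a transcendental number $\omega\in U(1)$, independent of $N$, and put
\[
\phi=\chi\cdot\omega^\psi\colon H_1(\wt A)\to U(1),\qquad M=\partial\wt A.
\]

\emph{Step 2: $|\rho(M,\phi)|\le4qc$.} Let $\mu_F\subset A$ be a meridian of $F$. By duality, $H_*(A,\mu_F;\Z)$ is free of rank $2c$ and is concentrated in degree two. By \eqref{eq:modq}, $b_2(\wt A)\le2qc$.

For the twisted Betti number, recall that the Betti numbers of a finite free complex over a domain can only increase on passing from the fraction field to a residue field. Let $\theta$ generate the image of $\chi$. The twisted chain complex of $\wt A$ is defined over $\Z[\theta][t^{\pm1}]$, and $t\mapsto\omega$ embeds this ring in $\C$. Reduction modulo the prime $1-\theta$ makes $\chi$ trivial and has residue field $\F_r(t)$. The spaces $\wt A$ and $A$ have the same infinite cyclic cover. Therefore
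\begin{align*}
\dim H_2(\wt A;\C_\phi)&\le\dim H_2(\wt A;\F_r(t))=q\dim H_2(A,\mu_F;\F_r(t))\\
&\le q\dim H_2(A,\mu_F;\F_r)=2qc .
\end{align*}
Now \eqref{eq:APS} gives the claim.

\emph{Step 3: undoing the surgeries.} The manifold $\partial A$ is the union of the exterior of $K$ and a piece which depends only on $n$ and $c$. So $M$ is obtained by $+1$-surgery on the $qN$ lifts of the $\eta_i$ from a closed manifold $M_0$ which depends only on $n$, $q$ and $c$. Let $U$ be the trace of these surgeries. As in Step 1, both ends of $U$ include isomorphically on $H_1$, so $\phi$ extends over $U$. Also $\sign(U)=qN$.

The cobordism $U$ contains a copy of $U_N$, built on the lift of $H$ which contains $\wt\beta$. On this lift,
\[
\phi(\wt\beta)=\chi(\wt\beta)\ne1,\qquad\phi(\wt\ell)=\chi(\wt\ell)\,\omega^m .
\]
The second value is transcendental, so Lemma~\ref{lem:form} applies. Both $\chi(\wt\beta)$ and $\chi(\wt\ell)$ are roots of unity whose orders divide $|H_1(\wt Y)|$, which does not depend on $N$. So only finitely many characters of $H_1(P)$ can occur. There is thus a function $d(N)\to\infty$, independent of $S$, such that the twisted intersection form of $U$ has a negative definite subspace of dimension $d(N)$. This form has rank at most $qN$, the number of 2-handles. Hence $\sign_\phi(U)\le qN-2d(N)$. By \eqref{eq:APS} and Step 2,
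\[
2d(N)\le|\rho(M,\phi)|+|\rho(M_0,\phi)|\le4qc+\sup_{\phi'}|\rho(M_0,\phi')| .
\]
The right side is finite and does not depend on $N$. This bounds $N$, as required.
\end{proof}

\section{The Framings $\pm1$}

When $n=\pm1$ the complement of a generating sphere is simply connected, and the covers of \S3 are not available. The construction of \S2 still separates the two complexities.

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $R$ be the unknot, and take $\beta_0$, $\xi$ and $\beta$ from \S\ref{ss:beta}. Let $u'\cup\xi'$ be the untwisted Bing double of $\ell$, and let $w'$ be obtained from $u'$ by a left-handed twist along $\xi'$. Since $u'\cup\xi'$ is an unlink in $H_\ell$, the curve $w'$ bounds a disk there. So $L=[\beta,w']$ is admissible by (C2), and $K=K_1(L)$ is smoothly $1$-shake-slice.

Both $\beta$ and $w'$ have linking number zero with $k$. So the punctured torus bounded by $L$ lifts to the infinite cyclic cover of the exterior of $k$. The lifts of $L$ bound disjoint surfaces and have framing $+1$, so surgery on them leaves the Alexander module trivial. Hence $K$ is topologically slice and $c_1^{TOP}(K)=0$.

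Undoing the two twists, we see that $K$ is obtained from $k$ by $+1$-surgery on $\xi\cup\xi'\cup[\beta_0,u']$. Its 3-fold branched cover $\Sigma_3(K)$ is therefore $+1$-surgery on a nine-component link in $S^3$ with vanishing linking numbers. Fix a lift of the punctured torus bounded by $[\beta_0,u']$. Its cores $\wt\beta_0$ and $\wt u'$ bound disjoint lifted disks whose interiors miss the connecting arc. Both $\alpha_2$ and $\ell$ link $k$ once, so both Bing doubles lift to chains of six circles. As in the proof of Lemma~\ref{lem:beta}, one lift of $\xi$ is a meridian of $\wt\beta_0$, and one lift of $\xi'$ is a meridian of $\wt u'$. By (C3), our link contains the Borromean rings.

Surgery on this sublink gives $+1$-surgery on the right-handed trefoil, which has correction term $d=-2$. The other six components give a positive definite cobordism with diagonal form from that manifold to $\Sigma_3(K)$. So $d(\Sigma_3(K))\le-2$ by \cite{OSd}, and $\Sigma_3(K)$ bounds no smooth rational homology ball. Thus $K$ is not smoothly slice, and $c_1^\infty(K)>0$.
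\end{proof}

\begin{question}
Is $c^\infty_{\pm1}$ bounded by a function of the smooth 4-genus on smoothly $\pm1$-shake-slice knots? Does $c_{\pm1}^{TOP}$ equal the topological 4-genus whenever it is defined?
\end{question}

\end{document}
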